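\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{\left\vert#1\right\rangle}
\newcommand{\proj}[1]{\vert#1\rangle\langle#1\vert}
\newcommand{\ha}{\hat{a}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\hD}{\hat{D}}
\newcommand{\hJ}{\hat{J}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cW}{{\cal W}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Optimal accumulation and retrieval of entanglement in lossy cavity QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The amount of entanglement that can be accumulated in two lossy cavities with decaying atoms, and later retrieved from them, is determined. Arbitrary adaptive operations on the atoms and fields of any energy are allowed. For coupling $\lambda$, cavity decay rate $\kappa$, cooperativity $C$, and storage time $t_s$, the optimal number of ebits is $-\log_2[(\kappa/\lambda)^{2/3}+C^{-1/2}+\kappa t_s]$, up to an additive constant that depends only on the tolerated error. It is reached by a deterministic sequence of resonant atomic passages. It is also shown that every protocol factors exactly through a pure-loss channel fixed by $C$ and $\kappa t_s$, and that this channel can be realized when the atom decays much faster than the field. In that limit the capacities of a cavity memory follow in closed form, with a threshold at $C=4+3\sqrt2$ for the storage of unknown qubits.
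\end{abstract}

\maketitle

\section{Introduction}
{\it Entanglement} between distant parties is consumed by teleportation and by many other tasks of quantum information processing \cite{Horodecki}, and in a network it usually has to be kept for some time before it is used \cite{Duan}. A cavity mode is an attractive place to keep it, since a single mode has room for any number of qubits. However, the mode is reached through atoms that couple to it with a finite strength, and both the field and the atoms decay during the exchange. The question addressed here is how many ebits can survive a complete cycle of accumulation, storage, and retrieval.

The lossless problem is well studied. Lee et al.\ \cite{Lee} transferred one ebit from two atoms to two coherent fields and back with the Jaynes-Cummings (JC) interaction \cite{JC}. Accumulation beyond one ebit was obtained with a cross-Kerr coupling \cite{Kerr} and with a postselected mediator \cite{Paternostro}. Ballester \cite{Ballester} showed that two ebits can be accumulated resonantly in fields of large amplitude, and gave a retrieval scheme that succeeds with probability 1/16. Unitary transfers of many qubits have since been built from conditional displacements \cite{Hastrup,Liu,Bierman} and, for symmetric states, from a collective coupling \cite{Marvian}. Most recently, Furches and Ortiz Marrero \cite{Furches} established the cost of such a transfer. Placing $N$ qubits in one mode takes of order $2^N$ photons and, for unitary circuits without squeezing, a total displacement of order $2^{N/2}$. These costs do not settle what is possible at a given loss rate, because a larger field may also be used for error correction.

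Limits due to dissipation are known for more restricted processes. The cooperativity bounds the efficiency of linear photon storage \cite{Gorshkov} and of single-photon sources \cite{Goto}, and capacities have been computed for linear transducers \cite{Wang}. These results do not cover the preparation and readout of many-photon states by a saturable atom under feedback.

In this paper two results are obtained that hold for all such protocols. Let $\lambda$ be the coupling, $\kappa$ and $\gamma$ the energy decay rates of the field and the atom, $C=\lambda^2/(\kappa\gamma)$ the cooperativity, and $t_s$ the storage time. First, for $\lambda\geq\kappa$ and $C\geq1$, the best fidelity $F_d$ with which a maximally entangled state of dimension $d$ can be accumulated and retrieved obeys
\be
1-\frac{4.5\,d}{d_*}\leq F_d\leq\frac{1+24\,d_*}{d}, \label{main}
\ee
where
\be
d_*=\left[\left(\frac{\kappa}{\lambda}\right)^{2/3}+\frac{1}{\sqrt C}+\kappa t_s\right]^{-1}. \label{dstar}
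\ee
Second, for all values of the parameters, whatever is stored in a cavity passes through a pure-loss channel of transmissivity
\be
T=\eta^2e^{-\kappa t_s},\qquad \eta=\frac{\sqrt{1+4C}-1}{\sqrt{1+4C}+1}. \label{eta}
\ee
This value is attained for $\kappa/\gamma\to0$, which yields exact capacities. To our knowledge, neither result has appeared before. The protocol is given in Section II and the limits are derived in Sections III and IV. They are combined in Section V, after which experimental parameters are discussed.

\section{Entanglement accumulation and retrieval}
Alice and Bob hold one cavity each. In a given cavity the mode $\ha$ interacts with one two-level atom at a time, called the working atom, according to
\begin{align}
\dot\rho={}&-i[\lambda(\ha\hs^\dag+\ha^\dag\hs)+\hat H_c(t),\rho]\nonumber\\
&+\kappa\cD[\ha]\rho+\gamma\cD[\hs]\rho. \label{master}
\end{align}
Here $\hs=\vert g\rangle\langle e\vert$ and $\cD[\hat L]\rho=\hat L\rho\hat L^\dag-\{\hat L^\dag\hat L,\rho\}/2$. Each party also has a noiseless register of atoms, of any size, outside the cavity. The control Hamiltonian $\hat H_c$ acts on the working atom and the register, on which arbitrary instantaneous gates and measurements are allowed as well. Thus a swap with the register describes the arrival of a new atom, and a detuning is a particular $\hat H_c$. A classical source can apply any displacement $\hD(\beta)=\exp(\beta\ha^\dag-\beta^*\ha)$. The field is not acted upon in any other way, and the light emitted by the cavity or the atom is lost. Every operation may depend on earlier outcomes and on classical messages between the parties.

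A protocol has three stages. In the {\it accumulation} stage the cavities start in vacuum and the registers may share unlimited entanglement. At its end all atoms are discarded and only classical records are kept. In the {\it storage} stage the fields decay freely for a time $t_s\geq0$. In the {\it retrieval} stage fresh, unentangled atoms are used. The first and last stages may have any finite duration. We define $F_d$ as the supremum of the overlap of the final atomic state with $\ket{\Phi_d}=d^{-1/2}\sum_{n=0}^{d-1}\ket{n,n}$. The scheme of Ref.~\cite{Ballester} belongs to this class, since its field measurement consists of a displacement followed by probe atoms.

Let us construct a protocol, starting with lossless retrieval from a field with at most $d-1$ photons. We empty the cavity with a beam of ground-state atoms and obtain the accumulation by reversing this process. This idea is due to Wellens et al.\ \cite{Wellens} and Burgarth and Giovannetti \cite{Burgarth}. What has to be chosen here is the timing.

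First, $M$ atoms interact resonantly for a time $\delta$ each, with $\lambda\delta\sqrt d\leq\pi/2$. An atom that finds $m$ photons removes one with probability
\be
P_m=\sin^2(\lambda\delta\sqrt m)\geq 4\lambda^2\delta^2m/\pi^2. \label{Pm}
\ee
Then $d-1$ more atoms are sent, for times $\pi/(2\lambda\sqrt m)$ with $m=d-1,\dots,1$. Each of them empties the highest level that can still be occupied. The whole sequence is therefore a unitary operator with
\be
\hat V\ket{n}\ket{g\cdots g}=\ket{0}\ket{\chi_n},\qquad 0\leq n<d,
\ee
where the atomic states $\ket{\chi_n}$ are orthonormal. To accumulate $\ket{\Phi_d}$, each party encodes the basis states of its register as $\ket{\chi_n}$ and applies $\hat V^\dag$. This amounts to sending the atoms in reverse order, with a phase flip before and after each passage. The atoms leave in their ground state, and the two fields are left in $\ket{\Phi_d}$. Applying $\hat V$ to fresh atoms and decoding returns the state exactly, without any measurement.

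Now include the losses. As shown in Appendix A, the infidelity is at most
\be
p=\sum_{A,B}\int dt\,\left(\kappa\langle\ha^\dag\ha\rangle+\gamma\langle\hs^\dag\hs\rangle\right), \label{p}
\ee
where the averages refer to the lossless evolution. During retrieval each field is, between passages, a mixture of Fock states, with initial mean photon number $(d-1)/2$. Among the first $M$ passages, the expected number that begin with $m$ photons is at most $1/P_m$ if the field started with $m$ or more, and zero otherwise. In one such passage $\langle\ha^\dag\ha\rangle\leq m$. The time average of $\langle\hs^\dag\hs\rangle=\sin^2(\lambda t\sqrt m)$ is at most $P_m/2$, because $x\leq\tan x$ on $[0,\pi/2)$. Hence each initial photon contributes to $p$ no more than
\be
\max_m\frac{\kappa m\delta}{P_m}+\frac{\gamma\delta}{2}\leq\frac{\pi^2\kappa}{4\lambda^2\delta}+\frac{\gamma\delta}{2}. \label{perphoton}
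\ee
By Eq.~(\ref{Pm}) the mean photon number decreases exponentially with $M$, so the contribution of the last $d-1$ atoms vanishes as $M\to\infty$. We choose
\be
\delta=\frac{\pi}{\lambda}\min\left\{\frac{1}{2\sqrt d},\sqrt{\frac{\kappa}{2\gamma}}\right\}.
\ee
In both cases Eq.~(\ref{perphoton}) is at most $\pi\kappa\sqrt d/(2\lambda)+\pi/\sqrt{2C}$. Accumulation runs through the same populations backwards and costs the same, while storage costs $\kappa t_s$ per photon. Adding the three stages of both cavities,
\be
1-F_d\leq(d-1)\left(\frac{\pi\kappa\sqrt d}{\lambda}+\frac{\sqrt2\,\pi}{\sqrt C}+\kappa t_s\right). \label{lower}
\ee
If $d\leq d_*$, then $\kappa\sqrt d/\lambda\leq(\kappa/\lambda)^{2/3}$, and the left inequality of Eq.~(\ref{main}) follows from $\sqrt2\,\pi<4.5$. For $d>d_*$ that inequality is trivial.

\section{Limit set by atomic decay}
The protocol above makes no attempt to correct errors, so one might expect feedback or better codes to do much better. To bound all such strategies we concentrate on Alice's cavity and place no restriction on Bob's local operations. He may even keep his atoms. We denote by $\cL_T$ the pure-loss channel, which maps the coherent state $\ket{\alpha}$ to $\vert\sqrt T\alpha\rangle$, and write
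\be
\xi=\sqrt{1+4C},\quad \mu=\frac{\kappa\xi}{2},\quad K^2=\frac{\xi-1}{2},
\ee
so that $\eta=K^2/(1+K^2)$.

Two standard facts of input-output theory will be used \cite{Gardiner,Mollow}. First, Eq.~(\ref{master}) is the reduced dynamics of a unitary evolution that includes two white-noise fields $\hat b$ and $\hat c$, initially in vacuum, for which
\begin{gather}
\dot{\ha}=-\kappa\ha/2-\sqrt\kappa\,\hat b_{\rm in}-i\lambda\hs, \label{langevin}\\
\hat b_{\rm out}=\hat b_{\rm in}+\sqrt\kappa\,\ha,\qquad \hat c_{\rm out}=\hat c_{\rm in}+\sqrt\gamma\,\hs. \label{io}
\end{gather}
Past output fields obey canonical commutation relations and commute with present system operators. Second, preparing the inputs in coherent states with amplitudes $b(t)$ and $c(t)$ adds to Eq.~(\ref{master}) the term
\be
-[\sqrt\kappa\,b(t)\ha^\dag+\sqrt\gamma\,c(t)\hs^\dag-{\rm H.c.},\rho]. \label{mollow}
\ee
Measurements and feedback are included in the unitary evolution by enlarging the register. Since they act on atoms, they do not alter Eqs.~(\ref{langevin}) and (\ref{io}).

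Consider first the retrieval, and let $\cR$ be the map from the stored state to the final state of the atoms. Suppose that the stored state is $\hD(\beta)\omega\hD^\dag(\beta)$, and pass to the frame $\tilde\rho=\hD^\dag(z)\rho\hD(z)$ with $z(t)=\beta e^{-\nu t}$, where $\nu>0$. The initial state becomes $\omega$. The control operations and the reduced state of the atoms are unaffected, and Eq.~(\ref{master}) acquires the additional terms
\be
-[(\dot z+\kappa z/2)\ha^\dag-{\rm H.c.},\tilde\rho]-i\lambda[z\hs^\dag+z^*\hs,\tilde\rho]. \label{frame}
\ee
These have the form of Eq.~(\ref{mollow}) with
\be
b=(\kappa/2-\nu)z/\sqrt\kappa,\qquad c=i\lambda z/\sqrt\gamma. \label{bc}
\ee
For $\nu=\mu$ one finds
\be
\int_0^\infty\!(|b|^2+|c|^2)\,dt=\frac{|\beta|^2}{2\mu}\left[\frac{(\mu-\kappa/2)^2}{\kappa}+\frac{\lambda^2}{\gamma}\right]=K^2|\beta|^2. \label{norm}
\ee
The shape of $(b,c)$ does not depend on $\beta$, so it defines a single normalized input mode $\hat B$. Therefore the atoms cannot tell a displacement of the cavity by $\beta$ from the preparation of $\hat B$ in $\ket{K\beta}$. Moving a parameter into the environment in this way is a device borrowed from noisy metrology \cite{Escher}. Here it leads to an exact simulation.

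Define a map $\tilde\cR$ as follows. Its input mode is divided at a beam splitter, a fraction $\eta$ being placed in the cavity and the remainder in $\hat B$, and then the original protocol is run. For the input $\vert\sqrt\eta\,\alpha\rangle$, the cavity starts in $\ket{\eta\alpha}$ and $\hat B$ starts in
\be
\vert\sqrt{\eta(1-\eta)}\,\alpha\rangle=\ket{K(1-\eta)\alpha}.
\ee
By the equivalence just found, the atoms end in the same state as if the cavity had started in $\ket{\eta\alpha+(1-\eta)\alpha}=\ket{\alpha}$ and $\hat B$ in vacuum. The projectors $\proj{\alpha}$ span a dense subspace of the trace-class operators, so
\be
\cR=\tilde\cR\circ\cL_\eta \label{Rfact}
\ee
on all states, including those entangled with Bob. Like $\cR$, the map $\tilde\cR$ requires only local operations and classical communication (LOCC).

Consider next the accumulation map $\cW$, acting during $-t_0\leq t\leq0$. We may assume that it contains no displacements. Indeed, by Eq.~(\ref{frame}), a frame that follows each displacement and its decay at the rate $\kappa/2$ turns it into a drive on the atom. The displacement left over at $t=0$ can be moved through a pure-loss channel by rescaling it. Now integrate the derivative of $e^{\mu t}\ha(t)$ using Eq.~(\ref{langevin}), and eliminate $\ha$ and $\hs$ from the integrand with Eq.~(\ref{io}). This gives
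\begin{align}
&\ha(0)-\int_{-t_0}^0\! e^{\mu t}\left[\frac{\mu-\kappa/2}{\sqrt\kappa}\hat b_{\rm out}-\frac{i\lambda}{\sqrt\gamma}\hat c_{\rm out}\right]dt\nonumber\\
&=e^{-\mu t_0}\ha(-t_0)-\int_{-t_0}^0\! e^{\mu t}\left[\frac{\mu+\kappa/2}{\sqrt\kappa}\hat b_{\rm in}-\frac{i\lambda}{\sqrt\gamma}\hat c_{\rm in}\right]dt. \label{dark}
\end{align}
The right-hand side annihilates the initial state, whatever the state of the atoms. By Eq.~(\ref{norm}), the integral on the left equals $K_0\hat B'$, where $\hat B'$ is a normalized output mode and $K_0^2=K^2(1-e^{-2\mu t_0})$. Introduce the two independent modes
\be
\hat e=\frac{\ha(0)-K_0\hat B'}{\sqrt{1+K_0^2}},\qquad \hat f=\frac{K_0\ha(0)+\hat B'}{\sqrt{1+K_0^2}}.
\ee
Equation (\ref{dark}) says that $\hat e$ is in vacuum, and being pure it is uncorrelated with everything else. Moreover $\ha(0)=\sqrt{\eta_0}\hat f+\sqrt{1-\eta_0}\,\hat e$, with $\eta_0=K_0^2/(1+K_0^2)\leq\eta$. The accumulated field is thus the result of sending $\hat f$ through $\cL_{\eta_0}=\cL_\eta\circ\cL_{\eta_0/\eta}$. Hence $\cW=\cL_\eta\circ\tilde\cW$ for some channel $\tilde\cW$. Inserting the storage stage, we arrive at
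\be
\cR\circ\cL_{\exp(-\kappa t_s)}\circ\cW=\tilde\cR\circ\cL_T\circ\tilde\cW, \label{fact}
\ee
with $T$ given by Eq.~(\ref{eta}). That is, {\it every protocol, however nonlinear or adaptive, can be simulated exactly with one use of the pure-loss channel $\cL_T$}. When several cavities are operated jointly, the argument applies to each of them and gives one use per cavity.

The value of $\eta$ cannot be lowered. To see this, let a $d$-level system in the register play the role of a truncated oscillator $\hat q$, and take $\hat H_c=\sqrt\gamma\,w(t)(\hat q\hs^\dag+\hat q^\dag\hs)$ with $w$ real and smooth. The working atom starts in $\ket g$. The number of excitations never increases, so the truncation is immaterial for inputs with fewer than $d$ quanta. Let $\gamma\to\infty$ at fixed $\kappa$, $C$, $d$, and $w$. It is shown in Appendix B that the state of the two oscillators converges to the solution of
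\be
\dot\rho_0=\kappa\cD[\ha]\rho_0+4\cD[\hJ]\rho_0,\quad \hJ=\sqrt{\kappa C}\,\ha+w\hat q. \label{limit}
\ee
This equation maps coherent states to coherent states. Their amplitudes $v=(v_a,v_q)$ obey $\dot v=-Gv$, with
\be
G=\frac{\kappa}{2}\begin{pmatrix}1&0\\0&0\end{pmatrix}+2\begin{pmatrix}\kappa C&\sqrt{\kappa C}\,w\\ \sqrt{\kappa C}\,w&w^2\end{pmatrix}.
\ee
If $Y$ is the propagator of this system and $\hat q$ starts in vacuum, the channel from the cavity to the register is a pure-loss channel of transmissivity $Y_{21}^2$. As in Ref.~\cite{Cirac}, we obtain the pulse by prescribing the solution. For any $\epsilon>0$, substitution shows that
\be
v_a=e^{-\mu t},\qquad v_q=\sqrt{\epsilon^2+\eta(1-e^{-2\mu t})}
\ee
solves the system for the choice $w=-\xi\sqrt{\kappa C}\,v_a/[(1+\xi)v_q]$. Since $G\geq0$, the matrix $Y$ is a contraction, and $v_q=Y_{21}+\epsilon Y_{22}$ gives $|Y_{21}-v_q|\leq\epsilon$. Thus $Y_{21}$ approaches $\sqrt\eta$ for small $\epsilon$ and long pulses. Because $G$ is symmetric, the time-reversed pulse has the transposed propagator, and it writes the register into an empty cavity with the same transmissivity. Consequently, {\it for $\kappa/\gamma\to0$ the channel $\cL_T$ can be realized to any accuracy on any finite number of Fock levels}.

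The amplitude $\sqrt\eta=\sqrt{1+1/(4C)}-1/(2\sqrt C)$ has the same form as the optimal efficiency of polarization transfer between relaxing spins \cite{Khaneja}, which is a linear control problem. Equation (\ref{fact}) shows that here the linear result is a limit for all states and all controls.

\section{Limit set by the coupling strength}
For a stable atom $\eta=1$, and Eq.~(\ref{fact}) restricts only the storage stage. A second limit nevertheless remains. The atom needs a time of order $1/(\lambda|\beta|)$ to notice a small displacement $\beta$, and cavity loss may erase the displacement before then. We now turn this observation into a bound, valid for any $\gamma$ and any stored state. Put $S=(\lambda/\kappa)^{1/3}\geq1$.

Return to Eq.~(\ref{frame}) and choose $\nu=2\kappa S^2$. This time only the first term is attributed to an input field. By Eq.~(\ref{bc}), it corresponds to a coherent state $\ket{K'\beta}$ of one input mode, with
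\be
K'^2=\frac{(\nu-\kappa/2)^2}{2\nu\kappa}\leq S^2.
\ee
The second term is kept as a perturbation of the unitary evolution. It is bounded, and the time integral of its norm is at most $\lambda|\beta|/\nu=S|\beta|/2$. Writing $\beta=xe^{i\theta}$ with $x$ real, we have for any trace-class $X$
\begin{align}
&\cR\big(\hD(\beta)X\hD^\dag(\beta)\big)\nonumber\\
&\qquad={\rm Tr}'\big[\hat U_\beta\,(X\otimes\proj{K'\beta})\,\hat U_\beta^\dag\big]. \label{dilation}
\end{align}
Here $\hat U_\beta$ is the perturbed unitary evolution, ancillas in fixed states are implicit, and ${\rm Tr}'$ removes all but the output atoms.

The right-hand side is smooth in $\beta$, and its derivatives are easily bounded. The Dyson series gives $\Vert\partial_x^k\hat U_\beta\Vert\leq(S/2)^k$, so the $k$th derivative of the conjugation by $\hat U_\beta$ has norm at most $S^k$. The Gaussian moments of a vacuum quadrature give $\Vert\partial_x^k\ket{K'\beta}\Vert=K'^k\sqrt{(2k-1)!!}$. By the Leibniz rule, the $k$th derivative of the projector then has trace norm at most $m_kS^k$, where
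\be
(m_0,\dots,m_4)=(1,\ 2,\ 5.47,\ 18.14,\ 69.48).
\ee
A second use of that rule bounds the $k$th derivative of Eq.~(\ref{dilation}) by $\sum_j\binom{k}{j}m_jS^k\Vert X\Vert_1$. The sum is less than $10.5$ for $k=2$ and less than $184$ for $k=4$. Let $\Delta=\partial_\beta\partial_{\beta^*}$ and define
\be
\cR_k(X)=\Delta^k\,\cR\big(\hD(\beta)X\hD^\dag(\beta)\big)\big|_{\beta=0}.
\ee
The averages of $\partial_x^2$ and $\partial_x^4$ over $\theta$ are $2\Delta$ and $6\Delta^2$. For $u=1/(6S^2)$, the map $\cR'=\cR-2u\cR_1+u^2\cR_2$ therefore satisfies
\be
\frac{\Vert\cR'(X)\Vert_1}{\Vert X\Vert_1}\leq1+\frac{10.5}{6}+\frac{184}{216}<3.61. \label{Rprime}
\ee

This smoothness allows us to insert Gaussian noise in front of the retrieval. Let
\be
\cG_s(\omega)=\int\frac{d^2\beta}{\pi s}\,e^{-|\beta|^2/s}\,\hD(\beta)\omega\hD^\dag(\beta),
\ee
and set $h(s)=\cR(\cG_s(\omega))$. The Gaussian is the heat kernel of $\Delta$, so $h^{(k)}(s)=\cR_k(\cG_s(\omega))$, and these derivatives are bounded. It follows that
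\be
\frac{d^2}{d\tau^2}\left[e^{-\tau}h(u\tau)\right]=e^{-\tau}\cR'(\cG_{u\tau}(\omega)).
\ee
Multiplying by $\tau$ and integrating twice by parts, we obtain the exact representation
\be
\cR(\omega)=\int_0^\infty d\tau\,\tau e^{-\tau}\,\cR'(\cG_{u\tau}(\omega)). \label{resolvent}
\ee

Let $\Gamma$ denote partial transposition on Bob's side. For any state $\omega$, the bounds of Holevo and Werner \cite{Holevo}, recalled in Appendix C, read
\be
\Vert\cG_s(\omega)^\Gamma\Vert_1\leq\max\{1,1/s\},\quad \Vert\cL_T(\omega)^\Gamma\Vert_1\leq\frac{1+T}{1-T}. \label{HW}
\ee
Since $\cR$ is an LOCC map, $\cR(X)^\Gamma=\bar\cR(X^\Gamma)$, where $\bar\cR$ is the protocol in which Bob's operations are replaced by their complex conjugates. The same relation holds between $\cR'$ and $\bar\cR'$, because the displacements act on Alice's side. Nothing was assumed about Bob's operations in deriving Eq.~(\ref{Rprime}), so it applies to $\bar\cR'$ too. Equation (\ref{resolvent}) then gives
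\begin{align}
\Vert\cR(\omega)^\Gamma\Vert_1&\leq3.61\int_0^\infty d\tau\,\tau e^{-\tau}\max\{1,1/(u\tau)\}\nonumber\\
&=3.61\,(1/u+e^{-1/u})\leq22\,(\lambda/\kappa)^{2/3}. \label{twothirds}
\end{align}
In other words, {\it the logarithmic negativity that can be retrieved is at most $\frac23\log_2(\lambda/\kappa)+\log_222$}. This holds even if the two fields are handed over in a perfectly prepared state of arbitrarily large energy.

\section{Capacity of the cavities}
We can now collect the results. The partial transpose of $\proj{\Phi_d}$ has operator norm $1/d$, so the overlap of a state $\rho$ with $\ket{\Phi_d}$ is at most $\Vert\rho^\Gamma\Vert_1/d$. This trace norm does not increase under LOCC \cite{Vidal}. Equations (\ref{fact}), (\ref{HW}), and (\ref{twothirds}) thus imply
\be
F_d\leq\frac1d\min\left\{22\left(\frac{\lambda}{\kappa}\right)^{2/3},\ \frac{1+T}{1-T}\right\}. \label{upper}
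\ee
For $C\geq1$,
\be
-\ln T=\kappa t_s+4\,{\rm arsinh}\frac{1}{2\sqrt C}\geq\kappa t_s+\frac{1}{\sqrt C}.
\ee
Using $\coth x\leq1+1/x$, the second entry in Eq.~(\ref{upper}) is at most $1+2/(\kappa t_s+C^{-1/2})$. Since $\min\{22/x,2/y\}\leq24/(x+y)$ for positive $x$ and $y$, the right inequality of Eq.~(\ref{main}) follows. The largest number of ebits $N_\varepsilon$ that can be accumulated and retrieved with fidelity at least $1-\varepsilon$ therefore satisfies
\be
\left\lfloor\log_2\frac{\varepsilon\,d_*}{4.5}\right\rfloor\leq N_\varepsilon\leq\log_2\frac{1+24\,d_*}{1-\varepsilon}.
\ee
Hence {\it the protocol of Section II is optimal up to a fixed number of ebits}, however good the cavities are. For short storage times the optimum grows as $\frac23\log_2(\lambda/\kappa)$ when $\gamma<(\lambda^2\kappa)^{1/3}$, and as $\frac12\log_2C$ otherwise. Beyond it, every additional ebit halves the upper bound on the fidelity.

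The same bound restricts the applications considered in Ref.~\cite{Ballester}. As the initial atomic entanglement was unlimited, it covers any scheme of concentration by accumulation. If the scheme is postselected, it bounds the product of the success probability and the conditional fidelity. It also fixes the optimal average fidelity for teleporting a qudit with the retrieved state, which is $(dF_d+1)/(d+1)$ \cite{Teleport}.

Exact values can be given when many cavities are operated jointly and the error is required to vanish. Let $E$ be the number of ebits that can be recovered per cavity when Bob keeps his atoms. Let $Q$ be the number of unknown qubits that Alice can store and recover per cavity, keeping only a classical record. Without an energy constraint, the two-way assisted quantum capacity of $\cL_T$ is $-\log_2(1-T)$ \cite{PLOB}. Its unassisted quantum capacity is the positive part of $\log_2[T/(1-T)]$ \cite{Wolf}, and forward classical communication does not increase it \cite{Barnum}. By Eq.~(\ref{fact}),
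\be
E\leq-\log_2(1-T),\quad Q\leq\max\left\{0,\log_2\frac{T}{1-T}\right\}. \label{capacities}
\ee
{\it Both bounds become equalities for $\kappa/\gamma\to0$ at fixed $C$ and $\kappa t_s$.} Indeed, the two capacities are approached by the reverse and the direct coherent information of thermal inputs, and hence of inputs truncated to finitely many Fock levels. On those levels the pulses of Section III converge to $\cL_T$. Both quantities are continuous in finite dimension and are achievable rates \cite{Devetak}.

In particular, $Q$ vanishes unless $\eta^2>1/2$. Since $C=\eta/(1-\eta)^2$, this condition is
\be
C>4+3\sqrt2\simeq8.24.
\ee
At or below this cooperativity no code and no feedback can give a positive rate $Q$. Above it a positive rate is possible for small enough $\kappa/\gamma$ and $\kappa t_s$.

If Bob also has to use a cavity, little is lost. In the same limit the parties can send both halves of a two-mode squeezed vacuum through $\cL_T$. Let $V$ be its quadrature variance in vacuum units. For large $V$, the symplectic eigenvalue of one output mode is asymptotic to $TV$, and both eigenvalues of the pair are asymptotic to $\sqrt{2T(1-T)V}$. A large eigenvalue $x$ contributes an entropy $\log_2(ex/2)+o(1)$, so the coherent information tends to $-\log_2[e(1-T)]$. The rate per pair of cavities thus lies within $\log_2e\simeq1.44$ ebits of the first bound in Eq.~(\ref{capacities}).

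\section{Practical considerations}
It is instructive to evaluate the bounds for the microwave parameters quoted in Ref.~\cite{Ballester}, namely $\lambda=2\pi\times50$ kHz, $1/\kappa=130$ ms, and $1/\gamma=30$ ms. For negligible $t_s$ they give $C\simeq3.8\times10^8$ and $d_*\simeq1.1\times10^3$. Equation (\ref{lower}) guarantees a fidelity above $0.998$ for two ebits, above $0.97$ for five, and above $0.94$ for six, with unit probability of success. On the other hand, Eq.~(\ref{upper}) shows that no protocol retrieves sixteen ebits with a fidelity above $0.31$.

The achievable figures assume zero temperature, no dead time between atoms, and ideal gates on the register. The last requirement is the main price paid with respect to Ref.~\cite{Ballester}, where no gates between atoms are needed. The states $\ket{\chi_n}$ involve at least $d-1$ atoms, and the cost of preparing and decoding them has not been counted.

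The upper bounds do not depend on these idealizations. Dephasing and gate errors can be generated by allowed operations on the atoms. Thermal photons add a term proportional to $\cD[\ha]+\cD[\ha^\dag]$ to Eq.~(\ref{master}), and this is generated by random displacements. The bounds do rely on the field being addressed only through Eq.~(\ref{master}) and classical displacements. They do not apply if it can be squeezed parametrically or if the emitted light is collected. For a multilevel atom, $\gamma$ must be taken as the rate of decay on the transition that couples to the cavity.

\section{Conclusions}
The number of ebits that two lossy cavities can take from atoms and give back is $\log_2d_*$, up to an additive constant. Its three contributions come from the finite coupling, the decay of the atom, and the storage time. Resonant passages of suitably encoded atoms reach this number deterministically, and neither larger fields nor adaptive error correction can improve its scaling. Every protocol factors through a single pure-loss channel, which determines the capacities exactly when the atom decays much faster than the field. The constants in Eq.~(\ref{main}) have not been optimized, and the exact additive constant in the regime limited by the coupling remains open.

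\section*{Appendix A: Fidelity in the presence of losses}
The protocol of Section II is unitary, apart from the removal of atoms that are not used again. Let $\ket{\psi(t)}$ be its lossless evolution, and let $\hat A\geq0$ be the sum of $\kappa\ha^\dag\ha+\gamma\hs^\dag\hs$ over both cavities. Let $\ket{\phi(t)}$ evolve from the same initial state with the additional non-Hermitian term $-i\hat A/2$. This is the part of the solution without quantum jumps, so $\rho\geq\proj{\phi}$. For $y={\rm Re}\langle\psi\vert\phi\rangle$,
\be
\dot y=-\tfrac12{\rm Re}\langle\psi\vert\hat A\vert\phi\rangle\geq-\tfrac14\langle\psi\vert\hat A\vert\psi\rangle-\tfrac14\langle\phi\vert\hat A\vert\phi\rangle.
\ee
Since $d\Vert\phi\Vert^2/dt=-\langle\phi\vert\hat A\vert\phi\rangle$, integration gives $4y\geq3-p+\Vert\phi\Vert^2\geq3-p+y^2$, with $p$ defined in Eq.~(\ref{p}). Therefore $y\geq2-\sqrt{1+p}\geq1-p/2$. For $p\leq1$ the fidelity is at least $y^2\geq1-p$, and for larger $p$ there is nothing to prove. Tracing out the fields and the spent atoms cannot decrease the fidelity.

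\section*{Appendix B: Elimination of the working atom}
With the control used in Section III, Eq.~(\ref{master}) reads
\be
\dot\rho=\gamma\cD[\hs]\rho-i\sqrt\gamma\,[\hJ\hs^\dag+\hJ^\dag\hs,\rho]+\kappa\cD[\ha]\rho.
\ee
We apply the usual adiabatic elimination and keep track of its error. Let $\rho_0$ solve Eq.~(\ref{limit}), possibly together with a reference system, and define
\begin{align}
\varrho={}&\rho_0\otimes\proj{g}+\frac{4}{\gamma}\hJ\rho_0\hJ^\dag\otimes\proj{e}\nonumber\\
&-\frac{2i}{\sqrt\gamma}\left(\hJ\rho_0\otimes\vert e\rangle\langle g\vert-\rho_0\hJ^\dag\otimes\vert g\rangle\langle e\vert\right).
\end{align}
Insert $\varrho$ into the master equation. There is no term of order $\gamma$. The terms of order $\sqrt\gamma$ cancel, because $\cD[\hs]$ multiplies atomic coherences by $-1/2$. At order one the commutator contributes
\be
4\hJ\rho_0\hJ^\dag\otimes\proj{e}-2\{\hJ^\dag\hJ,\rho_0\}\otimes\proj{g},
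\ee
and the atomic decay contributes $4\hJ\rho_0\hJ^\dag\otimes(\proj{g}-\proj{e})$. Together with the cavity loss, these reproduce Eq.~(\ref{limit}). All operators act on the finite-dimensional space with fewer than $d$ excitations, and $w$ is smooth. The remainder is therefore $O(\gamma^{-1/2})$, uniformly during the pulse, and so is the initial difference $\rho-\varrho$. The exact evolution contracts the trace norm, and Duhamel's formula gives $\Vert\rho-\rho_0\otimes\proj{g}\Vert_1=O(\gamma^{-1/2})$.

\section*{Appendix C: Partial transposition of Gaussian channels}
For completeness we derive Eq.~(\ref{HW}), which is a result of Ref.~\cite{Holevo}. Consider a channel that transforms the characteristic function $\chi(\zeta)={\rm Tr}[\rho\hD(\zeta)]$ into $\chi(\sqrt T\zeta)e^{-y|\zeta|^2}$. Followed by transposition, it gives $\chi(-\sqrt T\zeta^*)e^{-y|\zeta|^2}$. The same function is produced by the physical two-mode transformation whose output mode is $\sqrt T\,\ha^\dag+\sqrt{1+T}\,\hat e$, provided that the auxiliary mode is assigned the operator
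\be
(1-r)\,r^{\hat e^\dag\hat e},\qquad r=\frac{s-1}{s+1},\quad s=\frac{2y}{1+T}.
\ee
This operator has characteristic function $e^{-s|\zeta|^2/2}$ and trace norm $(1-r)/(1-|r|)=\max\{1,1/s\}$. The latter therefore bounds the trace norm of the output transposed on Alice's side, which equals that of the output transposed on Bob's side. For $\cG_s$ one has $T=1$ and $y=s$, while for $\cL_T$ one has $y=(1-T)/2$.

\begin{thebibliography}{99}
\bibitem{Horodecki} R. Horodecki, P. Horodecki, M. Horodecki, and K. Horodecki, Rev. Mod. Phys. {\bf 81}, 865 (2009).
\bibitem{Duan} L.-M. Duan, M. D. Lukin, J. I. Cirac, and P. Zoller, Nature {\bf 414}, 413 (2001).
\bibitem{Lee} J. Lee, M. Paternostro, M. S. Kim, and S. Bose, Phys. Rev. Lett. {\bf 96}, 080501 (2006).
\bibitem{JC} E. T. Jaynes and F. W. Cummings, Proc. IEEE {\bf 51}, 89 (1963).
\bibitem{Kerr} J. Lee, M. Paternostro, C. Ogden, Y. W. Cheong, S. Bose, and M. S. Kim, arXiv:quant-ph/0511233.
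\bibitem{Paternostro} M. Paternostro, M. S. Kim, and G. M. Palma, Phys. Rev. Lett. {\bf 98}, 140504 (2007).
\bibitem{Ballester} D. Ballester, {\it Entanglement accumulation, retrieval, and concentration in cavity QED}, arXiv:0906.0529.
\bibitem{Hastrup} J. Hastrup, K. Park, J. B. Brask, R. Filip, and U. L. Andersen, Phys. Rev. Lett. {\bf 128}, 110503 (2022).
\bibitem{Liu} Y. Liu, J. M. Martyn, J. Sinanan-Singh, K. C. Smith, S. M. Girvin, and I. L. Chuang, arXiv:2408.14729.
\bibitem{Bierman} J. Bierman, S. Mohapatra, H. Zhou, and Y. Liu, arXiv:2604.12157.
\bibitem{Marvian} P. Deliyannis and I. Marvian, arXiv:2606.12906.
\bibitem{Furches} J. Furches and C. Ortiz Marrero, arXiv:2612.37973.
\bibitem{Gorshkov} A. V. Gorshkov, A. Andr\'e, M. Fleischhauer, A. S. S{\o}rensen, and M. D. Lukin, Phys. Rev. Lett. {\bf 98}, 123601 (2007).
\bibitem{Goto} H. Goto, S. Mizukami, Y. Tokunaga, and T. Aoki, arXiv:1808.10077.
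\bibitem{Wang} C.-H. Wang, F. Li, and L. Jiang, arXiv:2203.00012.
\bibitem{Wellens} T. Wellens, A. Buchleitner, B. K\"ummerer, and H. Maassen, Phys. Rev. Lett. {\bf 85}, 3361 (2000).
\bibitem{Burgarth} D. Burgarth and V. Giovannetti, Phys. Rev. Lett. {\bf 99}, 100501 (2007).
\bibitem{Gardiner} C. W. Gardiner and M. J. Collett, Phys. Rev. A {\bf 31}, 3761 (1985).
\bibitem{Mollow} B. R. Mollow, Phys. Rev. A {\bf 12}, 1919 (1975).
\bibitem{Escher} B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. {\bf 7}, 406 (2011); R. Demkowicz-Dobrza\'nski, J. Ko{\l}ody\'nski, and M. Gu\c{t}\u{a}, Nat. Commun. {\bf 3}, 1063 (2012).
\bibitem{Cirac} J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, Phys. Rev. Lett. {\bf 78}, 3221 (1997).
\bibitem{Khaneja} N. Khaneja, T. Reiss, B. Luy, and S. J. Glaser, J. Magn. Reson. {\bf 162}, 311 (2003).
\bibitem{Holevo} A. S. Holevo and R. F. Werner, Phys. Rev. A {\bf 63}, 032312 (2001).
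\bibitem{Vidal} G. Vidal and R. F. Werner, Phys. Rev. A {\bf 65}, 032314 (2002).
\bibitem{Teleport} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. A {\bf 60}, 1888 (1999).
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. {\bf 8}, 15043 (2017).
\bibitem{Wolf} M. M. Wolf, D. P\'erez-Garc\'{\i}a, and G. Giedke, Phys. Rev. Lett. {\bf 98}, 130501 (2007).
\bibitem{Barnum} H. Barnum, E. Knill, and M. A. Nielsen, IEEE Trans. Inf. Theory {\bf 46}, 1317 (2000).
\bibitem{Devetak} I. Devetak and A. Winter, Proc. R. Soc. A {\bf 461}, 207 (2005).
\end{thebibliography}

\end{document}
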